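\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\Cov}{\operatorname{Cov}}

\title[A sharp mixing condition for extreme value distributions]{A Sharp Condition on the Decay of Correlations for Extreme Value Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a measurable map of a compact $D$-dimensional manifold with an absolutely continuous invariant probability measure. Suppose that correlations of $\zeta$-H\"older against bounded observables decay at the rate $\Theta(n)$. We show that if $\sum_n(\Theta(n)/\sqrt n)^{D/(D+\zeta)}<\infty$, then for almost every $z$ the maxima of $-\log d(\cdot,z)$ have a Type I limit and the visits near $z$ are asymptotically Poisson. Nothing is assumed about short returns or about the density. The condition is optimal: for every rate that makes the series diverge, there is a Lebesgue-preserving map with that rate for which the limit law fails at every point. The critical exponent is therefore $\frac12+\frac\zeta D$. It remains critical for Lipschitz uniformly expanding circle maps and for skew products over the doubling map.
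\end{abstract}

\maketitle

\section{Introduction}

The maximum of $n$ independent, identically distributed random variables has, after linear rescaling, only three possible types of non-degenerate limit \cite{LLR}. The same limits occur for dependent sequences that mix fast enough and whose large values do not cluster. For observations along the orbits of a dynamical system, these two properties are usually checked separately. The first is deduced from decay of correlations, and the second from an estimate on the measure of rapidly returning points.

Collet \cite{Collet} used this scheme to obtain the Type I law for $-\log d(\cdot,z)$, at almost every $z$, for non-uniformly expanding interval maps. Gupta \cite[Theorem 2.1]{Gupta} extended it to skew products of dimension $D$ under three hypotheses: a density in $L^{1+\delta}$, a power bound on the measure of rapidly returning points in the base, and decay of correlations at a rate $n^{-\alpha}$. The exponent $\alpha$ required there depends on the other two hypotheses and always exceeds $4+2/D$. Related theorems are due to Holland, Nicol and T\"or\"ok \cite{HNT} and to Holland, Rabassa and Sterk \cite{HRS}, who also settled the case of the Viana map. Freitas, Freitas and Todd \cite{FFT} showed that such laws are equivalent to exponential hitting time statistics.

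When the decay is faster than every polynomial, no hypothesis on returns is needed. This follows from work of Saussol \cite{Sau06,Sau09} and Rousseau \cite{Rou}, which also covers singular measures that give little mass to thin annuli. For systems modelled by Young towers, the geometry of the tower gives Poisson laws, in some cases with slow mixing \cite{CC,HW,PS,BS}. In the other direction, Galatolo, Rousseau and Saussol \cite{GRS} found polynomially mixing skew products without the exponential law. In the absolutely continuous case, the decay exponent that they prove for these examples is below $1/(2D)$.

In this note we determine exactly which rates of decay force the Type I law for an absolutely continuous measure. Theorem \ref{thm.main} gives the law, and the full Poisson limit, under a single summability condition on the rate. For Lipschitz observables and polynomial rates, the condition is $\alpha>\frac12+\frac1D$. The skew product structure, the bound on returns and the $L^{1+\delta}$ assumption of \cite{Gupta} are all removed. Theorem \ref{thm.converse} shows that the summability condition cannot be weakened at all. Theorem \ref{thm.skew} shows that the exponent cannot be lowered even if all the other hypotheses of \cite{Gupta} are kept.

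The gain comes from applying the decay of correlations to all balls of a given radius at once, with random signs, and using Khintchine's inequality. This is the argument behind Orlicz's theorem on unconditionally convergent series in $L^1$. The exponent $\frac12+\frac\zeta D$ is also Bakhvalov's optimal rate for randomized integration of H\"older functions \cite{Bak}, for a similar reason.

\section{Framework of the problem}

Let $\M$ be a compact connected Riemannian manifold, possibly with boundary, or a product $X\times Y$ of two such manifolds. We write $D$ for its dimension, $d$ for its distance, $\lambda$ for its volume and $B_r(z)$ for an open ball. The volume of the unit ball of $\R^D$ is $V_D$. Fix $0<\zeta\le1$ and put
\[
\|\Upsilon\|_{C^\zeta}=\sup|\Upsilon|+\sup_{p\ne p'}\frac{|\Upsilon(p)-\Upsilon(p')|}{d(p,p')^\zeta}.
\]

Let $f:\M\to\M$ be a Borel map preserving a probability measure $\nu$ with density $H\in L^1(\lambda)$. A {\bf rate} is a positive non-increasing sequence $\Theta$. We say that $f$ {\bf has rate $\Theta$} if
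\begin{equation}\label{decay}
\left|\int\Upsilon\cdot\Psi\circ f^n\,d\nu-\int\Upsilon\,d\nu\int\Psi\,d\nu\right|\le\Theta(n)\|\Upsilon\|_{C^\zeta}\|\Psi\|_\infty
\end{equation}
for all $n\ge1$, $\Upsilon\in C^\zeta$ and $\Psi\in L^\infty(\nu)$. For $z\in\M$ and $v\in\R$, let
\[
\Phi(p)=-\log d(p,z),\qquad Z_n^z=\max(\Phi,\Phi\circ f,\dots,\Phi\circ f^n),\qquad u_n=v+\tfrac1D\log n.
\]

\begin{thm}\label{thm.main}
Suppose that $f$ has a rate $\Theta$ with
\begin{equation}\label{series}
\sum_{n\ge1}\left(\frac{\Theta(n)}{\sqrt n}\right)^{\frac D{D+\zeta}}<\infty.
\end{equation}
Then for $\nu$-a.e.\ $z$ and every $v\in\R$,
\begin{equation}\label{gumbel}
\lim_{n\to\infty}\nu(Z_n^z<u_n)=\exp\left(-V_DH(z)e^{-Dv}\right).
\end{equation}
Moreover, for $\nu$-a.e.\ $z$, the point processes
\[
\mathcal N_n(p)=\sum_{j\ge0}\delta_{(j/n,\ n\,d(f^jp,z)^D)}
\]
converge in distribution under $\nu$ to the Poisson process on $[0,\infty)^2$ of constant intensity $V_DH(z)$.
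\end{thm}

The limit printed in \cite{Gupta} omits the minus sign and the constant $V_D$; it should be read as in \eqref{gumbel}.

\begin{thm}\label{thm.converse}
Let $\Theta$ be any rate for which the series \eqref{series} diverges. There is a Borel map $f$ of $\T^D$ which preserves $\lambda$, has rate $\Theta$, and satisfies
\begin{equation}\label{fail}
\limsup_{n\to\infty}\lambda(Z_n^z<u_n)=1\quad\text{for every }v\in\R
\end{equation}
at every $z\in\T^D$.
\end{thm}

\begin{thm}\label{thm.skew}
Let $0<\alpha<\frac12+\frac\zeta D$ and $\delta>0$. There is a $\lambda$-preserving skew product
\[
f(x,\theta)=(2x,u(x,\theta))\quad\text{on }\T^{D-1}\times S^1
\]
such that:
\begin{itemize}
\item[(a)] each $u(x,\cdot)$ is a Lipschitz covering of degree two, with slope in $[2-\delta,2+\delta]$;
\item[(b)] $f$ has rate $Cn^{-\alpha}$ for some $C$;
\item[(c)] \eqref{fail} holds for $\lambda$-a.e.\ $z$.
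\end{itemize}
\end{thm}

For $D=1$ the base is a point, and $f$ is a Lipschitz uniformly expanding circle map. For $D\ge2$, the map $x\mapsto(2^j-1)x$ preserves Lebesgue measure. Hence the set of $x$ with $d(2^jx,x)<1/n$ for some $1\le j\le n^{1/4}$ has measure $O(n^{-3/4})$. Since also $H=1$, these skew products satisfy every hypothesis of \cite[Theorem 2.1]{Gupta} except the lower bound on $\alpha$.

Evaluating the series \eqref{series} gives the following consequence of the first two theorems.

\begin{cor}
The rate $Cn^{-\alpha}$ forces \eqref{gumbel} almost everywhere if and only if $\alpha>\frac12+\frac\zeta D$. For $s\ge0$, the rate $Cn^{-\frac12-\frac\zeta D}(\log(n+1))^{-s}$ does so if and only if $s>1+\frac\zeta D$.
\end{cor}

The exact converse, Theorem \ref{thm.converse}, is proved in the class of Borel maps. For the more regular maps of Theorem \ref{thm.skew} we determine only the exponent. We do not know whether a slower rate suffices for $C^2$ maps.

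\section{Preliminaries}

In this section and the next we assume the hypotheses of Theorem \ref{thm.main}. The letter $C$ denotes constants that may change from line to line, and $\chi_A$ is the indicator of $A$. Small balls have volume comparable to $r^D$. Thus, for small $r$, an $r$-separated set has at most $C$ points in any ball of radius $3r$. Lebesgue's differentiation theorem gives
\begin{equation}\label{leb}
\lim_{r\to0}r^{-D}\nu(B_r(z))=V_DH(z)\quad\text{for a.e.\ }z.
\end{equation}

Define
\[
\rho_n=\left(\Theta(n)/\sqrt n\right)^{\frac1{D+\zeta}},\qquad t(r)=\min\{n\ge1:\rho_n\le r\}.
\]
The sequence $\rho_n$ decreases and $\sum\rho_n^D<\infty$. Hence $\sum_k2^k\rho_{2^k}^D<\infty$ and $n\rho_n^D\to0$. Since $r<\rho_{t(r)-1}$ for small $r$,
\begin{equation}\label{gap}
t(r)r^D\to0\quad\text{as }r\to0.
\end{equation}

Condition \eqref{series} forces $\Theta(n)\to0$, so $f$ is mixing. If $A\subset\{p:f^kp=p\}$ is measurable, mixing gives $\nu(A)=\nu(A)^2$. As $\nu$ has no atoms, the periodic points form a null set.

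Let $\mathcal P$ be the transfer operator of $f$ on $L^1(\nu)$, and put $K_n\phi=\mathcal P^n\phi-\int\phi\,d\nu$. Then
\[
\int\phi\cdot\Psi\circ f^n\,d\nu-\int\phi\,d\nu\int\Psi\,d\nu=\int K_n\phi\cdot\Psi\,d\nu.
\]
The norm $\|K_n\phi\|_1$ in $L^1(\nu)$ is non-increasing in $n$ and is at most $2\|\phi\|_1$. By \eqref{decay}, it is also at most $\Theta(n)\|\phi\|_{C^\zeta}$.

Given $0<\eta\le1$, let $\phi_{z,r}$ be the function that equals $1$ on $B_r(z)$, vanishes outside $B_{(1+\eta)r}(z)$, and is affine in $d(\cdot,z)$ in between.

\begin{lemma}\label{square}
Let $r$ be small, let $\{z_i\}$ be $r$-separated, and let $d(w_i,z_i)\le r$. Then
\[
\int\Big(\sum_i|K_n\phi_{w_i,r}|^2\Big)^{1/2}d\nu\le C_\eta r^{-\zeta}\Theta(n).
\]
\end{lemma}

\begin{proof}
At most $C$ of the functions $\phi_{w_i,r}$ are non-zero at any point. So for any signs $\varepsilon_i$, the sum $\sum\varepsilon_i\phi_{w_i,r}$ is bounded by $C$ and has Lipschitz constant at most $C/(\eta r)$. Its $C^\zeta$ norm is at most $C_\eta r^{-\zeta}$, and therefore
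\[
\int\Big|\sum_i\varepsilon_iK_n\phi_{w_i,r}\Big|\,d\nu\le C_\eta r^{-\zeta}\Theta(n).
\]
Average over independent symmetric signs, and apply Khintchine's inequality $(\sum x_i^2)^{1/2}\le\sqrt3\,\E|\sum\varepsilon_ix_i|$ under the integral.
\end{proof}

The next proposition replaces the hypothesis on rapidly returning points. It is the covering argument of \cite{Sau06}, with Lemma \ref{square} in place of a separate estimate for each ball.

\begin{prop}\label{recur}
For $\nu$-a.e.\ $p$ we have $d(f^jp,p)/\rho_j\to\infty$ as $j\to\infty$.
\end{prop}

\begin{proof}
Fix integers $L,R\ge1$, and let $G=\{p:\nu(B_r(p))\le Lr^D\text{ for all }r>0\}$. By \eqref{leb}, these sets exhaust almost all of $\M$ as $L\to\infty$. For large $k$ put $n=2^k$, $r=R\rho_n$ and
\[
E_k=\{p\in G:d(f^jp,p)<r\text{ for some }n\le j<2n\}.
\]
Take a maximal $r$-separated subset $\{z_i\}$ of $G$. Let $\phi_i=\phi_{z_i,r}$ with $\eta=1$, and let $A_i=\bigcup_{0\le j<n}f^{-j}B_{2r}(z_i)$. An orbit segment of length $n$ meets at most $Cn$ of these balls, so $\sum_i\chi_{A_i}\le Cn$.

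If $p\in E_k$, then $p\in B_r(z_i)$ for some $i$, and for this $i$ we have $f^np\in A_i$. By the Cauchy--Schwarz inequality and Lemma \ref{square},
\begin{align*}
\nu(E_k)&\le\sum_i\int\phi_i\cdot\chi_{A_i}\circ f^n\,d\nu
=\sum_i\nu(A_i)\int\phi_i\,d\nu+\int\sum_i\chi_{A_i}K_n\phi_i\,d\nu\\
&\le CLnr^D+C\sqrt n\,r^{-\zeta}\Theta(n)\le C_{L,R}\,n\rho_n^D.
\end{align*}
The last step uses $\sqrt n\,\Theta(n)=n\rho_n^{D+\zeta}$. This bound is summable in $k$. By the Borel--Cantelli lemma and the monotonicity of $\rho_j$, almost every $p\in G$ satisfies $d(f^jp,p)\ge R\rho_j$ for all large $j$. As $L$ and $R$ are arbitrary, the result follows.
\end{proof}

We pass from points to balls by a density point argument, as in \cite{Sau09,Rou}.

\begin{lemma}\label{short}
For $\nu$-a.e.\ $z$ and every $R\ge1$,
\[
\nu\Big(B_{Rr}(z)\cap\bigcup_{1\le j<t(r)}f^{-j}B_{Rr}(z)\Big)=o(r^D)\quad\text{as }r\to0.
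\]
\end{lemma}

\begin{proof}
It suffices to treat a fixed integer $R$. Let
\[
W_m=\{p:d(f^jp,p)\ge\min(1/m,2R\rho_j)\text{ for all }j\ge1\}.
\]
By Proposition \ref{recur} and aperiodicity, $\bigcup_mW_m$ has full measure. If $2Rr<1/m$, $p\in W_m$ and $1\le j<t(r)$, then $d(f^jp,p)>2Rr$. So the set in the statement lies in $B_{Rr}(z)\setminus W_m$. By the differentiation theorem for $H\chi_{\M\setminus W_m}$, this has measure $o(r^D)$ for a.e.\ $z\in W_m$.
\end{proof}

\begin{lemma}\label{decor}
For $\nu$-a.e.\ $z$ we have $\|K_{t(r)}\chi_{B_r(z)}\|_1=o(r^D)$ as $r\to0$.
\end{lemma}

\begin{proof}
Fix $\eta$. The function $F_r(z)=\|K_{t(r)}\phi_{z,r}\|_1$ is continuous in $z$. Take a maximal $r$-separated set $\{z_i\}$ in $\M$, and let $w_i$ maximize $F_r$ on the closure of $B_r(z_i)$. Minkowski's integral inequality and Lemma \ref{square} give
\[
\int F_r^2\,d\lambda\le Cr^D\sum_iF_r(w_i)^2\le C_\eta r^{D-2\zeta}\Theta(t(r))^2.
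\]
By the definition of $t(r)$ we have $\Theta(t(r))^2\le t(r)r^{2D+2\zeta}$. Hence
\[
\int(r^{-D}F_r)^2\,d\lambda\le C_\eta\,t(r)r^D.
\]
Let $r_m=(1+\eta)^{-m}$. Since $t(r)=1+\#\{n:\rho_n>r\}$,
\[
\sum_{m\ge0}t(r_m)r_m^D\le C_\eta\Big(1+\sum_n\rho_n^D\Big)<\infty.
\]
It follows that $r_m^{-D}F_{r_m}(z)\to0$ for a.e.\ $z$. If $r_{m+1}<r\le r_m$, then $t(r)\ge t(r_m)$, and so
\[
\|K_{t(r)}\chi_{B_r(z)}\|_1\le F_{r_m}(z)+2\nu\big(B_{r_{m-1}}(z)\setminus B_{r_{m+1}}(z)\big).
\]
By \eqref{leb}, the upper limit of $r^{-D}\|K_{t(r)}\chi_{B_r(z)}\|_1$ is at most $2V_DH(z)((1+\eta)^{2D}-1)$. Let $\eta\to0$ along a sequence.
\end{proof}

\section{Proof of Theorem \ref{thm.main}}

We compute Laplace functionals by removing one time step at a time, in the manner of \cite{HSV}. Fix $z$ satisfying \eqref{leb} and Lemmas \ref{short} and \ref{decor}. Let $\varphi\ge0$ be a finite linear combination of indicators of bounded rectangles $[s,s')\times[c,c')$ in $[0,\infty)^2$. Put
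\[
\gamma_j(p)=1-\exp\left(-\varphi\big(j/n,\ n\,d(p,z)^D\big)\right).
\]
There are constants $0<c_1<\dots<c_l$ such that each $\gamma_j$ is a linear combination, with bounded coefficients, of the indicators of the balls $B_{c_in^{-1/D}}(z)$. Also $\gamma_j=0$ for $j>Cn$. Let
\[
t=t(c_1n^{-1/D}),\qquad B=B_{c_ln^{-1/D}}(z),\qquad U=\bigcup_{1\le i<t}f^{-i}B.
\]
Then $\nu(B)=O(1/n)$, and $\nu(U)\le t\nu(B)=o(1)$ by \eqref{gap}. Lemma \ref{short} gives $\nu(B\cap U)=o(1/n)$. Since $t\ge t(c_in^{-1/D})$ for all $i$, Lemma \ref{decor} gives $\max_j\|K_t\gamma_j\|_1=o(1/n)$.

Define $\Pi_j=\prod_{i\ge j}(1-\gamma_i\circ f^{i-j})$ and $I_j=\int\Pi_j\,d\nu$. We have
\[
\Pi_j=(1-\gamma_j)\,\Pi_{j+1}\circ f,\qquad|\Pi_{j+1}\circ f-\Pi_{j+t}\circ f^t|\le\chi_U.
\]
In $I_j=I_{j+1}-\int\gamma_j\,\Pi_{j+1}\circ f\,d\nu$, replace $\Pi_{j+1}\circ f$ by $\Pi_{j+t}\circ f^t$, decorrelate, and use $|I_{j+t}-I_{j+1}|\le\nu(U)$. This yields
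\[
\Big|I_j-\Big(1-\int\gamma_j\,d\nu\Big)I_{j+1}\Big|\le\nu(B\cap U)+\|K_t\gamma_j\|_1+\nu(B)\nu(U)=o(1/n),
\]
uniformly in $j$. Iterating over $O(n)$ values of $j$ and using \eqref{leb}, we find
\[
\int e^{-\mathcal N_n(\varphi)}d\nu=I_0=\prod_j\Big(1-\int\gamma_j\,d\nu\Big)+o(1)\longrightarrow\exp\Big(-V_DH(z)\iint(1-e^{-\varphi})\Big).
\]
Every non-negative continuous function of compact support lies between two such step functions that are arbitrarily close in $L^1$. So the Laplace functionals converge, which proves the Poisson limit.

Finally, $Z_n^z<u_n$ holds exactly when $\mathcal N_n$ has no point in $[0,1]\times[0,e^{-Dv}]$. The boundary of this rectangle has zero area, so \eqref{gumbel} follows. \qed

\section{Proof of Theorem \ref{thm.converse}}

We construct a stationary process in $\T^D$ by alternating two operations. The first moves the present position onto a nearby future position, which creates clusters. The second records the next position in remote digits of the present one, which makes the limit process deterministic.

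We may assume that $\Theta(n)\to0$. Otherwise we replace $\Theta$ by $n^{-1/2}\inf\Theta$, for which the series still diverges.

\begin{lemma}\label{sizes}
Let $\tau$ be a power of $2$, and let $a,\delta,A>0$. There are a finite set $J$ of positive multiples of $\tau$, and integers $a_j\ge a$ for $j\in J$, such that
\[
\sum_{j\in J}2^{-Da_j}\ge A,\qquad\sum_{j\in J,\ j>n-\tau}2^{-2(D+\zeta)a_j}\le\delta\,\Theta(n)^2\quad\text{for all }n\ge1.
\]
\end{lemma}

\begin{proof}
Let $q=D/(2D+2\zeta)<1$ and $\Delta_k=\Theta(2^{k+2})^2-\Theta(2^{k+3})^2$. By condensation, $\sum_k2^{k(1-q)}\Theta(2^{k+2})^{2q}=\infty$. Since $\Theta(2^{k+2})^{2q}\le\sum_{i\ge k}\Delta_i^q$, exchanging the order of summation gives
\begin{equation}\label{div}
\sum_k2^{k(1-q)}\Delta_k^q=\infty.
\end{equation}
Take $k_0$ large. For each $k\ge k_0$ with $\Delta_k>0$, and each of the $2^k/\tau$ multiples $j$ of $\tau$ in $[2^k,2^{k+1})$, let $a_j$ be the least integer with
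\[
2^{-2(D+\zeta)a_j}\le\delta2^{-k}\Delta_k.
\]
Then $a_j\ge a$ and $2^{-Da_j}\ge2^{-D}(\delta2^{-k}\Delta_k)^q$. By \eqref{div}, a finite set $J$ of these $j$ satisfies the first inequality. If $j>n-\tau$, then $n<2j<2^{k+2}$. So the second sum is at most $\delta\sum_{2^{k+2}>n}\Delta_k\le\delta\,\Theta(n)^2$.
\end{proof}

Let $(\omega_t^k)_{t\ge0,\,k\ge1}$ be independent uniform random variables. Let $S$ be the shift in $t$, and let $\F_n$ be generated by the variables with $t\ge n$. A random point $\xi$ of $[0,1)^D$ is {\bf admissible} if it is uniformly distributed and depends on finitely many $\omega_t^k$. It has {\bf range} $\tau$ if only times $t<\tau$ are involved. We write $\xi_t=\xi\circ S^t$, and $[\xi]_a$ for the dyadic cube of side $2^{-a}$ containing $\xi$. Put
\[
c_n(\xi)=\sup_{\|\phi\|_{C^\zeta}\le1}\E\Big|\E[\phi(\xi)\mid\F_n]-\int\phi\,d\lambda\Big|.
\]
If $\xi$ is admissible of range $\tau$, then $c_n(\xi)=0$ for $n\ge\tau$. Also
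\begin{equation}\label{close}
|c_n(\xi)-c_n(\xi')|\le\sup d(\xi,\xi')^\zeta.
\end{equation}
Call an admissible $\xi'$ an {\bf $(a,\eta)$-modification} of $\xi$ if $[\xi']_a=[\xi]_a$ and $c_n(\xi')\le c_n(\xi)+\eta\Theta(n)$ for all $n\ge1$.

\begin{lemma}\label{snap}
For every admissible $\xi$, every $a$ and every $0<\eta<1$, there are an $(a,\eta)$-modification $\xi'$ and an integer $N$ such that
\[
\PP(\xi'_t\in B\text{ for some }0\le t\le n)\le\eta\,n\lambda(B)
\]
for all $n\ge N$ and all Borel sets $B$.
\end{lemma}

\begin{proof}
Let $\xi$ have range $\tau$, a power of $2$. Increase $a$ so that $(\sqrt D\,2^{-a})^\zeta\le\eta\Theta(\tau)$. Apply Lemma \ref{sizes} with $\delta=\eta^2/D$ and with $A$ such that $e^{-\eta A/4}\le\eta/4$. Put $N=\max J$. The points $\xi$ and $\xi_j$, $j\in J$, are independent.

Using a row $(\omega_t^k)_t$ not involved in $\xi$, mark each time independently with probability $\eta/4$. Let $Q_j=[\xi_j]_{a_j}$. Call $j\in J$ active if it is marked, $Q_j$ is maximal among the cubes of marked indices, and $j$ is the least marked index with that cube. The active cubes are disjoint and have the same union as the marked cubes. Define
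\[
\xi'=\begin{cases}\xi_j&\text{if $\xi\in Q_j$ and $j$ is active},\\ \xi&\text{if there is no such $j$}.\end{cases}
\]
Then $[\xi']_a=[\xi]_a$. Since $\xi$ is independent of $\F_\tau$, for bounded $\phi$ we have
\[
\E[\phi(\xi')-\phi(\xi)\mid\F_\tau]=\sum_{j\in J}Y_j,\qquad Y_j=\chi_{\{j\text{ active}\}}\int_{Q_j}(\phi(\xi_j)-\phi)\,d\lambda.
\]
Given the marks and all the cubes, the points $\xi_j$ are independent and uniform in their cubes. So the $Y_j$ are centred and orthogonal. In particular, $\xi'$ is uniformly distributed.

Now let $\|\phi\|_{C^\zeta}\le1$, so that $Y_j^2\le D\,2^{-2(D+\zeta)a_j}$, and let $n\ge\tau$. If $j\le n-\tau$, then $\xi_j$ is independent of the $\sigma$-algebra generated by $\F_n$, the marks and the other $\xi_i$, $i\in J$. Hence $\E[Y_j\mid\F_n]=0$. It follows that
\[
\E\big|\E[\phi(\xi')-\phi(\xi)\mid\F_n]\big|\le\Big(\sum_{j>n-\tau}\E Y_j^2\Big)^{1/2}\le\eta\Theta(n).
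\]
For $n<\tau$, use \eqref{close} and the choice of $a$. Thus $\xi'$ is an $(a,\eta)$-modification.

Given $\xi$, the probability that it lies in no marked cube is
\[
\prod_{j\in J}\left(1-\tfrac\eta42^{-Da_j}\right)\le\eta/4.
\]
If $\xi'_t\in B$ for some $t\le n$, there are two possibilities. Either $\xi_s\in B$ for a marked time $1\le s\le n+N$, or $\xi_t\in B$ and $\xi_t$ lies in none of the corresponding marked cubes. The total probability is at most $\frac\eta4(n+N+n+1)\lambda(B)\le\eta n\lambda(B)$.
\end{proof}

\begin{lemma}\label{memory}
For every admissible $\xi$, every $a$ and every $\eta>0$, there are an $(a,\eta)$-modification $\xi'$ and an integer $a'>a$ such that $[\xi_1]_a$ equals a function of $[\xi']_{a'}$ with probability at least $1-\eta$.
\end{lemma}

\begin{proof}
Let $\xi$ have range $\tau$, and choose $b\ge a$ with $(\sqrt D\,2^{-b})^\zeta\le\eta\Theta(\tau)$. Cut each dyadic cube $Q$ of side $2^{-b}$ into slabs $Q^R$, indexed by the dyadic cubes $R$ of side $2^{-a}$, so that
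\[
\lambda(Q^R)=\PP(\xi\in Q,\ \xi_1\in R).
\]
On the event $\{\xi\in Q,\ \xi_1\in R\}$, choose $\xi'$ uniformly in $Q^R$, using a variable $\omega_0^k$ from an unused row. Then $\xi'$ is admissible of range $\tau+1$, so $c_n(\xi')=0$ for $n>\tau$. For $n\le\tau$, the required bound follows from \eqref{close}. The slab containing $\xi'$ determines $[\xi_1]_a$. For large $a'$, this slab is determined by $[\xi']_{a'}$ with probability at least $1-\eta$.
\end{proof}

We can now prove the theorem. Start with an admissible $\xi^{(0)}$ of range $1$, and put $b_0=1$. Given $\xi^{(k-1)}$ and $b_{k-1}$, let $\eta_k=2^{-k-1}$ and proceed as follows.
\begin{itemize}
\item Apply Lemma \ref{snap} with $(b_{k-1},\eta_k)$, obtaining $\tilde\xi^{(k)}$ and $N_k$.
\item Put $n_k=\max(N_k,k)$, and choose $\tilde b_k\ge b_{k-1}$ with $\sqrt D\,2^{-\tilde b_k}\le n_k^{-1/D}$.
\item Apply Lemma \ref{memory} to $\tilde\xi^{(k)}$ with $(\tilde b_k,\eta_k)$, obtaining $\xi^{(k)}$ and $b_k>\tilde b_k$.
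\end{itemize}
The points $\xi^{(k)}$ converge uniformly to a uniformly distributed point $\xi$. By \eqref{close}, $c_n(\xi)\le2\sum_k\eta_k\Theta(n)=\Theta(n)$. Almost surely $\xi$ lies on no dyadic boundary, so
\[
[\xi]_{\tilde b_k}=[\tilde\xi^{(k)}]_{\tilde b_k},\qquad[\xi]_{b_k}=[\xi^{(k)}]_{b_k}.
\]
By Lemma \ref{memory}, $\xi_1$ is a limit in probability of Borel functions of $\xi$. Therefore $\xi_1=f(\xi)$ almost surely, for some Borel map $f$. This map preserves $\lambda$. It has rate $\Theta$, because $f^n(\xi)=\xi_n$ is $\F_n$-measurable.

Finally, $d(\xi_t,\tilde\xi_t^{(k)})\le n_k^{-1/D}$ for all $t$. Apply Lemma \ref{snap} to the closed ball of radius $(1+e^{-v})n_k^{-1/D}$ about any $z$. We obtain
\[
\lambda(Z_{n_k}^z\ge u_{n_k})\le\eta_kV_D(1+e^{-v})^D\to0.\qed
\]

\section{Proof of Theorem \ref{thm.skew}}

We perturb the uniform Bernoulli measure by random rules. A rule of level $l$ does not affect the law of words of length $l$, but it biases longer words. It stays in force for somewhat more than $2^{Dl}$ steps. Slowly changing regimes were used to produce clustering by Downarowicz and Lacroix \cite{DL}. The recursion \eqref{vine} below is a discrete form of Joe's construction of joint laws from conditional pairs \cite{Joe}.

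Fix $0<\epsilon\le1/200$, to be taken small in terms of $\alpha$ and $\delta$. Put
\[
\beta=\frac{1+\epsilon}2,\qquad\kappa=\frac{1+\epsilon}{2^D},\qquad\Lambda=\Big(\frac2{1-2\epsilon}\Big)^D.
\]

\subsection{Construction of the map}

Let $\A=\{0,1\}^{D-1}\times\{0,1\}$. We write its symbols as $y=(b,c)$ and put $e(b,c)=(-1)^c$. The {\bf levels} are the integers $l=16^k$ with $k\ge k_0$. Put $\epsilon_l=l^{-1/4}$ if $l$ is a level, and $\epsilon_l=0$ otherwise. Choose $k_0$ so that $\sum\epsilon_l\le\epsilon/2$.

A {\bf table} of level $l$ is a function $\A^{l-1}\to\{\pm1\}$. Independently for each level, draw a table $\sigma_{l,0}$ with independent symmetric entries. At each time $s\ge1$, draw $\sigma_{l,s}$ afresh with probability $\Lambda^{-l}$, and otherwise keep $\sigma_{l,s}=\sigma_{l,s-1}$. The environment $\sigma=(\sigma_{l,s})$ is stationary in $s$. We write $\E$ for expectation over it.

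Given $\sigma$, define functions $q_{s,t}$ of the word $y_s\dots y_t$ by $q_{s,s}=q_{s+1,s}=1$ and, for $l=t-s\ge1$,
\begin{equation}\label{vine}
q_{s,t}=\frac{q_{s,t-1}\,q_{s+1,t}}{q_{s+1,t-1}}+\epsilon_l\,\sigma_{l,s}(y_{s+1}\dots y_{t-1})\,e(y_s)e(y_t)\,q_{s+1,t-1}.
\end{equation}
Put $g_{s,t}=q_{s,t}/q_{s+1,t}$ and $h_{s,t}=q_{s,t}/q_{s,t-1}$, and let
\[
\xi_{l,s}=\sigma_{l,s}(y_{s+1}\dots y_{s+l-1})\,e(y_s)e(y_{s+l}).
\]
Then \eqref{vine} reads
\begin{equation}\label{gh}
g_{s,t}=g_{s,t-1}+\frac{\epsilon_l\,\xi_{l,s}}{h_{s+1,t}},\qquad h_{s,t}=h_{s+1,t}+\frac{\epsilon_l\,\xi_{l,s}}{g_{s,t-1}}.
\end{equation}
Induction on $t-s$ shows that $g_{s,t}=1+e(y_s)G$ and $h_{s,t}=1+e(y_t)G'$. Here $G$ does not depend on $y_s$, $G'$ does not depend on $y_t$, and both are bounded by $2\sum_{l\le t-s}\epsilon_l\le\epsilon$.

Hence the $q_{s,t}$ are consistent probability densities with respect to the uniform measures. They define a measure $P^\sigma$ on $\A^{\mathbb N}$, with expectation $E^\sigma$. The law of $y_s\dots y_t$ involves only the tables $\sigma_{l,i}$ with $s\le i\le t-l$. From \eqref{gh},
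\begin{equation}\label{gsum}
g_{s,t}=1+\sum_{l\le t-s}\frac{\epsilon_l\,\xi_{l,s}}{h_{s+1,s+l}},
\end{equation}
where $h_{s+1,s+l}$ involves only levels below $l$ and times after $s$.

The measure $P=\E P^\sigma$ is invariant under the shift $S$. Under $P^\sigma$, and hence under $P$, the conditional law of a symbol given an adjacent block on either side has the form
\begin{equation}\label{cond}
a\mapsto2^{-D}(1+e(a)G),\qquad|G|\le\epsilon.
\end{equation}
In particular, $b_t$ is uniform and independent of $y_0\dots y_{t-1}$. For each sequence $b$, the formula
\[
P_b[c_0\dots c_{j-1}]=2^{(D-1)j}P[y_0\dots y_{j-1}]
\]
therefore defines a probability measure, which is the conditional law of $c$ given $b$. Using the lexicographic order, define
\[
\pi(b,c)=\Big(\sum_{s\ge0}b_s2^{-s-1},\ P_b\{c':c'\le c\}\Big)\in\T^{D-1}\times S^1.
\]
Each cylinder of length $j$ is mapped onto a box with sides between $(\frac{1-\epsilon}2)^j$ and $\beta^j$. The volume of the box is the $P$-measure of the cylinder. Thus $\pi$ is an isomorphism mod $0$ from $P$ to $\lambda$, and it conjugates $S$ to a skew product $f$ over the doubling map.

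In each fibre, $f$ maps the arcs $\{c_0=0\}$ and $\{c_0=1\}$ increasingly onto the circle. It stretches the arc of $c_0\dots c_j$ by the factor $2^{1-D}/P(y_0\mid y_1\dots y_j)$. By \eqref{cond}, this lies in $[\frac2{1+\epsilon},\frac2{1-\epsilon}]$. This proves (a).

\subsection{Decay of correlations}

Let $k,\ell\ge2$ and $k+\ell\le n\le L+1$. Consider pairs $(y,y')$ of words indexed by $0,\dots,L$ that agree at the indices $\ge n$. Let $Q^\sigma$ be the law under which the common part has law $P^\sigma$, and the two words are then continued independently to the left. Its density is
\begin{equation}\label{pair}
\prod_{s\le L}g_{s,L}(y)\prod_{s<n}g_{s,L}(y').
\end{equation}
Let $\tilde Q^\sigma$ be obtained by replacing $g_{s,L}$ with $g_{s,s+\ell-1}$ for $s<k$, in both products.

\begin{lemma}\label{switch}
Let $F(y,y')$ be a bounded function, which may also depend on the tables of levels below $\ell$. Then
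\[
|\E Q^\sigma(F)-\E\tilde Q^\sigma(F)|\le CL^2\kappa^\ell\|F\|_\infty.
\]
\end{lemma}

\begin{proof}
Condition on the tables of levels below $\ell$ and on all the times of fresh draws. For $0\le s\le L-\ell$, call $y_{s+1}\dots y_{s+\ell-1}$ the window of $y$ at $s$. Call a pair good if no window at a position $s<k$ occurs twice in the list of all windows of $y$ and $y'$.

Fix a good pair. The table entries in \eqref{pair} with level $l\ge\ell$ and time $s<k$ are distinct from each other and from all other entries in \eqref{pair}. So they are independent symmetric signs, independent of the rest. Average over them in the order $s=0,1,\dots,k-1$. By \eqref{gsum}, when time $s$ is reached, its entries occur only in $g_{s,L}(y)$ and $g_{s,L}(y')$. Each of these two factors is affine in its own entries. The averaging therefore replaces both factors by $g_{s,s+\ell-1}$. Thus the averages of $Q^\sigma$ and $\tilde Q^\sigma$ agree on good pairs, and they give the same total mass to the other pairs.

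To bound that mass, reveal the symbols from right to left, taking $y_i$ before $y'_i$. At indices below $n$, each value has conditional probability at most $\kappa$. A repetition of a window forces $\ell-1$ symbols, at indices below $n$, to equal symbols revealed earlier. This has probability at most $\kappa^{\ell-1}$, and there are at most $CL^2$ pairs of windows.
\end{proof}

Let $\|\Upsilon\|_{C^\zeta}\le1$ and $\phi=\Upsilon\circ\pi$. Let $\phi_j$ be $\phi$ evaluated at $y_0\dots y_{j-1}$ followed by a fixed tail, so that $|\phi-\phi_j|\le C\beta^{\zeta j}$. Take $n$ large and $j=\lfloor n/4\rfloor$. It suffices to estimate $\Cov_P(\phi_j,\Psi\circ S^n)$ when $|\Psi|\le1$ and $\Psi$ depends on finitely many symbols. We have
\begin{equation}\label{split}
\Cov_P(\phi_j,\Psi\circ S^n)=\E\Cov_{P^\sigma}(\phi_j,\Psi\circ S^n)+\Cov\big(E^\sigma\phi_j,\ E^\sigma(\Psi\circ S^n)\big).
\end{equation}

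For the first term, take
\[
k=\lfloor n/2\rfloor,\qquad\ell=\lceil60\log_2n\rceil,\qquad L=n+n^{12}.
\]
Then $L^2\kappa^\ell=O(n^{-4})$ and $(1-\epsilon)^\ell\ge\frac12n^{-1/2}$. Continue a word to the left of $k$ using the kernels $g_{s,s+\ell-1}$. Successive blocks of length $\ell$ form a Markov chain whose transitions dominate $(1-\epsilon)^\ell$ times the uniform law. By Doeblin's argument, the conditional expectation of $\phi_j$ given the starting word has oscillation at most
\[
2\big(1-(1-\epsilon)^\ell\big)^{\lfloor(k-j)/\ell\rfloor}=O(n^{-2}).
\]
So it is within $O(n^{-2})$ of a number $\bar\phi$ that depends only on the levels below $\ell$. For $F=(\phi_j(y)-\bar\phi)(\phi_j(y')-\bar\phi)$, this gives $\tilde Q^\sigma(F)=O(n^{-4})$. By Lemma \ref{switch},
\[
\E E^\sigma\big(E^\sigma[\phi_j\mid y_n\dots y_L]-\bar\phi\big)^2=\E Q^\sigma(F)=O(n^{-4}).
\]
If $s<n$ and $t\ge L$, then \eqref{gsum} gives $|g_{s,t}-g_{s,L}|\le2\sum_{l>n^{12}}\epsilon_l\le4n^{-3}$. Conditioning on $y_n\dots y_t$ instead of $y_n\dots y_L$ therefore changes the conditional expectation by $O(n^{-2})$. Hence the first term in \eqref{split} is $O(n^{-2})$.

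For the second term, take instead $\ell=\lfloor(1-\epsilon)\log n/\log\Lambda\rfloor$. Let $E^{\sigma,\ell}$ denote expectation for the measure constructed without the levels $l\ge\ell$. It agrees with $E^\sigma$ on functions of $\ell$ consecutive symbols.

Suppose that $\psi$ depends on $y_0\dots y_{k-1}$, where $k>\ell$. Apply Lemma \ref{switch} with $2k$ in place of both $n$ and $L+1$, and with
\[
F=(\psi(y)-E^{\sigma,\ell}\psi)(\psi(y')-E^{\sigma,\ell}\psi).
\]
The two words are now independent. Under $\tilde Q^\sigma$, the function $\psi$ has mean $E^{\sigma,\ell}\psi$ on each of them, so $\tilde Q^\sigma(F)=0$. We obtain
\[
\E|E^\sigma\psi-E^{\sigma,\ell}\psi|\le Ck\kappa^{\ell/2}\|\psi\|_\infty.
\]
Summing this over $\psi=\phi_k-\phi_{k-1}$ for $\ell<k\le j$ gives
\begin{equation}\label{env}
\E|E^\sigma\phi_j-E^{\sigma,\ell}\phi_j|\le C\ell\,(\beta^\zeta\kappa^{1/2})^\ell\le Cn^{-\alpha_\epsilon}\log n,
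\end{equation}
where
\[
\alpha_\epsilon=(1-\epsilon)\frac{\log(\beta^{-\zeta}\kappa^{-1/2})}{\log\Lambda}\longrightarrow\frac12+\frac\zeta D\quad\text{as }\epsilon\to0.
\]

Now $E^{\sigma,\ell}\phi_j$ involves only levels below $\ell$ and times before $j$, while $E^\sigma(\Psi\circ S^n)$ involves only times $\ge n$. They are independent given that each level below $\ell$ is drawn afresh at some time in $(j,n]$. Since $\Lambda^\ell\le n^{1-\epsilon}$, this event fails with probability at most $\ell\exp(-n^\epsilon/2)$. Together with \eqref{env}, this bounds the second term in \eqref{split} by $Cn^{-\alpha_\epsilon}\log n$. As $\alpha<2$, choosing $\epsilon$ with $\alpha_\epsilon>\alpha$ proves (b).

\subsection{Failure of the limit law}

Let $\ell\to\infty$ through the levels, and put $m=\ell^{3/4}$. For a table $\tau$ of level $\ell$, define
\[
\Gamma(\tau)=\Big\{y:\sum_{s<m}\tau(y_{s+1}\dots y_{s+\ell-1})\,e(y_s)e(y_{s+\ell})\ge\frac{m\epsilon_\ell}4\Big\}.
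\]
This is a union of cylinders of length $\ell+m$. We claim that
\begin{equation}\label{sing}
\E P(\Gamma(\sigma_{\ell,0}))\to0,\qquad\E P^\sigma(\Gamma(\sigma_{\ell,0}))\to1.
\end{equation}
By \eqref{cond}, in both cases the $m$ windows in the sum are distinct with probability at least $1-m^2\kappa^{\ell-1}$. Condition on a word $y_0\dots y_{\ell+m-1}$ with distinct windows.

In the first case, the word is independent of the table, so the summands are independent symmetric signs. Chebyshev's inequality bounds the conditional probability by $16/(m\epsilon_\ell^2)=16\ell^{-1/4}$.

In the second case, condition also on the lower levels and on the times of fresh draws. With probability tending to $1$, there is no fresh draw at level $\ell$ during $[1,m]$, and the summands are then the $\xi_{\ell,s}$. No level lies in $(\ell,\ell+m)$. So the likelihood of the word, as a function of these signs, is proportional to
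\[
\prod_{s<m}\Big(g_{s,s+\ell-1}+\frac{\epsilon_\ell\,\xi_{\ell,s}}{h_{s+1,s+\ell}}\Big),
\]
where the $g$ and $h$ involve only lower levels. By Bayes' formula the $\xi_{\ell,s}$ are conditionally independent, with means $\epsilon_\ell/(g_{s,s+\ell-1}h_{s+1,s+\ell})\ge\epsilon_\ell/2$. Chebyshev's inequality now proves the second limit in \eqref{sing}.

Fix $v$, and put $n=\lfloor\Lambda^\ell/\ell\rfloor$ and $r=e^{-v}n^{-1/D}$. For large $\ell$ we have $r\le(\frac{1-\epsilon}2)^{\ell+m}$. So the closed $r$-neighbourhood of $\pi\Gamma(\tau)$ has volume at most $3^DP(\Gamma(\tau))$. By Fubini's theorem,
\[
\int\lambda(Z_n^z\ge u_n)\,d\lambda(z)=\E E^\sigma\lambda\Big(\bigcup_{t=0}^n\overline{B_r(\pi S^ty)}\Big).
\]
With probability at least $1-1/\ell$, the table of level $\ell$ stays the same during $[0,n]$. Separate the times $t$ according to whether $S^ty\in\Gamma(\sigma_{\ell,t})$. By stationarity, the last expression is at most
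\[
\frac1\ell+3^D\,\E P(\Gamma(\sigma_{\ell,0}))+(n+1)V_Dr^D\big(1-\E P^\sigma(\Gamma(\sigma_{\ell,0}))\big),
\]
which tends to $0$ by \eqref{sing}. Fatou's lemma gives $\liminf_n\lambda(Z_n^z\ge u_n)=0$ for a.e.\ $z$. Taking all integers $v$ and using monotonicity in $v$ proves (c). \qed

\section{Applications and Examples}

To apply Theorem \ref{thm.main}, one needs only a decay estimate. We go through the two-dimensional examples considered in \cite{Gupta}. For $D=2$, any rate $Cn^{-\alpha}$ with $\alpha>1$ for Lipschitz observables suffices.

\subsection{Circle extensions and the Viana map}

Gou\"ezel proved \eqref{decay} with an exponential rate for a class of circle extensions of non-uniformly expanding maps \cite[Theorem 1.7]{Gou09}, and with the rate $Ce^{-c\sqrt n}$ for the Viana map \cite{Gou06}. Theorem \ref{thm.main} applies to the Viana map and to those extensions whose invariant measure is absolutely continuous. The Type I law for the examples of \cite{Gupta} and for the Viana map \cite{HRS} is thus recovered, together with the Poisson limit, without any estimate on returns or on the density.

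\subsection{Skew product with a curve of neutral points}

For the map of \cite{Gou07}, the rate $Cn^{1-1/\alpha_{\max}}$ is recorded in \cite[Section 5.2]{Gupta}, where $\alpha_{\max}$ is the largest intermittency parameter. Granted that estimate, Theorem \ref{thm.main} applies whenever $\alpha_{\max}<\frac12$. The range in \cite[Corollary 2.3]{Gupta} is contained in $\alpha_{\max}<\frac16$.

\subsection{Extensions of intermittent maps}

For circle extensions of the Liverani--Saussol--Vaienti map, the result in \cite{Gupta} is conditional on a sufficiently fast decay of correlations. We do not prove a decay estimate for these maps. Theorem \ref{thm.main} lowers the rate needed for Lipschitz observables to $Cn^{-1}(\log(n+1))^{-s}$ with $s>\frac32$, whatever the parameter of the map.

\begin{thebibliography}{99}

\bibitem{Bak} N. S. Bakhvalov, \emph{On the approximate calculation of multiple integrals} (1959); English translation, J. Complexity 31 (2015).

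\bibitem{BS} L. Bunimovich and Y. Su, \emph{Back to boundaries in billiards}, arXiv:2203.00785.

\bibitem{CC} J.-R. Chazottes and P. Collet, \emph{Poisson approximation for the number of visits to balls in non-uniformly hyperbolic dynamical systems}, Ergodic Theory Dynam. Systems 33 (2013).

\bibitem{Collet} P. Collet, \emph{Statistics of closest return for some non-uniformly hyperbolic systems}, Ergodic Theory Dynam. Systems 21 (2001).

\bibitem{DL} T. Downarowicz and Y. Lacroix, \emph{The law of series}, Ergodic Theory Dynam. Systems 31 (2011).

\bibitem{FFT} A. C. M. Freitas, J. M. Freitas and M. Todd, \emph{Hitting time statistics and extreme value theory}, Probab. Theory Related Fields 147 (2010).

\bibitem{GRS} S. Galatolo, J. Rousseau and B. Saussol, \emph{Skew products, quantitative recurrence, shrinking targets and decay of correlations}, Ergodic Theory Dynam. Systems 35 (2015).

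\bibitem{Gou06} S. Gou\"ezel, \emph{Decay of correlations for nonuniformly expanding systems}, Bull. Soc. Math. France 134 (2006).

\bibitem{Gou07} S. Gou\"ezel, \emph{Statistical properties of a skew product with a curve of neutral points}, Ergodic Theory Dynam. Systems 27 (2007).

\bibitem{Gou09} S. Gou\"ezel, \emph{Local limit theorem for nonuniformly partially hyperbolic skew-products and Farey sequences}, Duke Math. J. 147 (2009).

\bibitem{Gupta} C. Gupta, \emph{Extreme value distributions for some classes of non-uniformly partially hyperbolic dynamical systems}, Ergodic Theory Dynam. Systems 30 (2010); arXiv:0809.5017, whose numbering we follow.

\bibitem{HW} N. Haydn and K. Wasilewska, \emph{Limiting distribution and error terms for the number of visits to balls in non-uniformly hyperbolic dynamical systems}, arXiv:1402.2990.

\bibitem{HSV} M. Hirata, B. Saussol and S. Vaienti, \emph{Statistics of return times: a general framework and new applications}, Comm. Math. Phys. 206 (1999).

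\bibitem{HNT} M. Holland, M. Nicol and A. T\"or\"ok, \emph{Extreme value theory for non-uniformly expanding dynamical systems}, Trans. Amer. Math. Soc. 364 (2012).

\bibitem{HRS} M. Holland, P. Rabassa and A. Sterk, \emph{Quantitative recurrence statistics and convergence to an extreme value distribution for non-uniformly hyperbolic dynamical systems}, Nonlinearity 29 (2016).

\bibitem{Joe} H. Joe, \emph{Families of $m$-variate distributions with given margins and $m(m-1)/2$ bivariate dependence parameters}, IMS Lecture Notes Monogr. Ser. 28 (1996).

\bibitem{LLR} M. R. Leadbetter, G. Lindgren and H. Rootz\'en, \emph{Extremes and Related Properties of Random Sequences and Processes}, Springer, 1983.

\bibitem{PS} F. P\`ene and B. Saussol, \emph{Poisson law for some nonuniformly hyperbolic dynamical systems with polynomial rate of mixing}, Ergodic Theory Dynam. Systems 36 (2016).

\bibitem{Rou} J. Rousseau, \emph{Hitting time statistics for observations of dynamical systems}, Nonlinearity 27 (2014).

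\bibitem{Sau06} B. Saussol, \emph{Recurrence rate in rapidly mixing dynamical systems}, Discrete Contin. Dyn. Syst. 15 (2006).

\bibitem{Sau09} B. Saussol, \emph{An introduction to quantitative Poincar\'e recurrence in dynamical systems}, Rev. Math. Phys. 21 (2009).

\end{thebibliography}

\end{document}
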